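\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tail}{\overline{\Phi}}

\title{The Generalized Central Limit Theorem for Convex Bodies at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent isotropic log-concave vectors in $\R^n$. The generalized CLT, conjectured by Jiang, Lee and Vempala and recently proved by Liu, puts $\ip XY$ at bounded $W_2$ distance from $\mathcal N(0,n)$. We determine the largest possible $W_r$ distance up to a factor $1+o(1)$, uniformly over all $1\le r<\infty$. It is of order $r$ until a sharp threshold at $r\approx 8.5\,n^{1/3}/\log n$, and it is eventually $r^2/e^2$. The result follows from a local limit theorem with relative error, valid up to $(27/2)^{1/3}n^{1/6}(1-o(1))$ standard deviations, together with the optimal tail exponent for all larger deviations. The constant $(27/2)^{1/3}$ cannot be increased. In each of these statements, vectors with independent exponential coordinates are asymptotically the worst case.
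\end{abstract}

\section{Introduction}

The projection of a high-dimensional convex body onto a random line is nearly Gaussian. This theorem of Klartag~\cite{Kla07} applies to every density on $\R^n$ that is \emph{log-concave} (its logarithm is concave) and \emph{isotropic} (its mean is zero and its covariance is $I$). Jiang, Lee and Vempala~\cite{JLV} asked what happens when the direction is drawn from a second density of this kind.

Throughout, $X\sim p$ and $Y\sim q$ are independent, isotropic and log-concave in $\R^n$, $S=\ip XY$, and $G\sim\mathcal N(0,1)$. The Wasserstein distance $W_r$ between two real random variables is the least $L^r$ norm of their difference over all couplings. Put
\[
w_r(n)=\sup_{p,q}W_r(S,\sqrt n\,G).
\]
The main theorem of~\cite{JLV} ties $w_2(n)$ to the KLS constant $\psi_n$, the largest inverse Cheeger constant of an isotropic log-concave density in $\R^n$.

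\begin{thm}[\cite{JLV}]
Fix $\eta\in(0,1/2)$. Then $w_2(n)\le n^{1/2-\eta+o(1)}$ if and only if $\psi_n\le n^{1/4-\eta/2+o(1)}$.
\end{thm}

Both quantities are now known to be bounded. Bizeul, Klartag and Lehec~\cite{BKL} proved the KLS conjecture using a criterion of Song and Zhang; see also~\cite{BK}. Shortly before, Liu proved the generalized CLT from estimates of Letwin~\cite{Letwin}.

\begin{thm}[Generalized CLT~\cite{Liu}]
For every $n$, $w_2(n)^2\le 20$.
\end{thm}

A bound in $W_2$ describes the bulk of $S$, but gives no Gaussian approximation for superpolynomially small probabilities. These are detected by $W_r$ when $r$ grows with $n$. Our main result covers every $r$. Define
\[
D(r)=\sup_{a,h\ge0}\ e^{-(2a+h^2/2)/r}\Big(a^2+\sqrt n\,h-\sqrt{n(4a+h^2)}\Big),
\]
which also depends on $n$. We call $(X,Y)$ the \emph{exponential pair} if its $2n$ coordinates are independent with density $e^{-t-1}\Ind_{t\ge-1}$. In the next three theorems $n$ exceeds a universal constant, and all constants are universal.

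\begin{thm}[Generalized CLT in every $W_r$]\label{thm:main}
For all $1\le r<\infty$,
\begin{equation}\label{eq:main}
w_r(n)=\big(1+O(n^{-1/16})\big)\max\Big\{\tfrac23\|G^2-1\|_r,\ D(r)\Big\},
\end{equation}
and the same formula holds for $W_r(S,\sqrt n\,G)$ in the case of the exponential pair. Moreover, for every $p,q$ and $1\le r\le n^{1/3}/\log n$,
\begin{equation}\label{eq:pointwise}
W_r(S,\sqrt n\,G)=\frac{|\E S^3|}{6n}\,\|G^2-1\|_r+O\Big(\frac{r^{3/2}}{\sqrt n}\Big).
\end{equation}
\end{thm}

\begin{remark}
Let $r_n=27\cdot2^{-5/3}n^{1/3}/\log n$ and fix $\delta>0$. By Lemma~\ref{lem:D}, $w_r(n)$ is of order $r$ for $r\le(1-\delta)r_n$, while $w_r(n)/r\to\infty$ for $r\ge(1+\delta)r_n$. It is always $O(r^2)$, and it equals $(1+o(1))r^2/e^2$ when $r/n^{1/3}\to\infty$. We do not claim that the exponential pair is exactly extremal in a fixed dimension.
\end{remark}

Theorem~\ref{thm:main} is deduced from two finer statements. Write $\varphi$ for the density of $G$, and put
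\[
\gamma=\frac{\E S^3}{n^{3/2}},\qquad s_*=\Big(\frac{27}2\Big)^{1/3}n^{1/6},\qquad
J(u)=\min_{a\ge0}\Big\{2a+\frac{(u-a^2)_+^2}{2n}\Big\}.
\]
It is known that $|\gamma|\le4/\sqrt n$ (Theorem~\ref{thm:third}).

\begin{thm}[Local limit theorem]\label{thm:local}
For every $p,q$, the density $f$ of $S/\sqrt n$ satisfies
\begin{equation}\label{eq:local}
f(s)=\varphi(s)\exp\Big(\frac\gamma6(s^3-3s)\Big)\Big(1+O\Big(\frac{1+s^4}{n}\Big)\Big)
\end{equation}
whenever $|s|\le s_*-n^{1/10}$. For the exponential pair, there is $s\in[s_*,s_*+n^{1/10}]$ with $f(s)\ge e^{cn^{4/15}}\varphi(s)$.
\end{thm}

\begin{thm}[Tails]\label{thm:tail}
For every $p,q$ and every $u\ge n^{2/3}$,
\[
\P(S\ge u)\le\exp\big(-(1-Cn^{-1/13})J(u)\big).
\]
For the exponential pair and the same $u$, $\P(S\ge u)\ge\exp\big(-(1+Cn^{-1/13})J(u)\big)$.
\end{thm}

The function $J$ describes the following event: $X$ and $Y$ both move a distance $a$ in a common direction, at cost $2a$, and a Gaussian fluctuation supplies the rest of $u$.

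For the exponential pair, $S$ is a sum of independent variables. In that setting the transition at $s_*$ is due to Nagaev~\cite{Nagaev} (see~\cite{BKLP} for the rate function), and expansions like~\eqref{eq:local} go back to Cram\'er and Richter (see~\cite{BCG}). The content of our theorems is that the same expansion, range and tail bound hold with no independence among the coordinates. For uniformly random directions, Eldan and Klartag~\cite{EK} proved relative density estimates in a range $n^c$, and recent work on the rate of convergence includes~\cite{Hu,Kla26}. The link between $W_r$ and moderate deviations is studied in~\cite{FK}.

The proof has three steps. (1) In Section~\ref{sec:laplace} we deduce from the KLS theorem that tilting $q$ by $e^{z\ip Xy}$ barely changes its covariance, even when $|zX|$ is of order $n^{1/6}$. This gives an expansion of a truncated Laplace transform of $S$ on the real axis. (2) In Section~\ref{sec:density} we invert the transform, using the sharp Hausdorff--Young inequality to obtain Gaussian decay on vertical lines. The part removed by truncation is controlled by a concentration lemma from Section~\ref{sec:loc}. (3) In Section~\ref{sec:clt} we integrate the resulting estimates along the monotone coupling.

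\section{Preliminaries}

\subsection{Notation and definitions}

The letters $c,C$ denote positive universal constants, and subscripts indicate dependence on a parameter. Such parameters are eventually given universal values, and $n$ is assumed large in terms of them. We write $\tail(g)=\P(G\ge g)$ and fix
\[
m=n^{1/3},\qquad \eps=n^{-1/13},\qquad z_0=5/m,\qquad u_*=\sqrt n\,s_*=\tfrac32(2n)^{2/3}.
\]
Thus $5.66\,m<s_*^2<5.67\,m$. The following comparisons are used often:
\begin{equation}\label{eq:scales}
n^{1/6}\ll\eps^{-3}\log n\ll\eps m\ll n^{4/15}=m\,n^{-1/15}.
\end{equation}
For vectors, matrices and tensors, $|\cdot|$ is the Euclidean (Frobenius) norm. For a random tensor, $\|Z\|_r=(\E|Z|^r)^{1/r}$. We write $\kappa[M]$ for the contraction of $\kappa$ against all indices of $M$.

\subsection{Log-concave functions}

We use three recent theorems. The first two are quoted from 2026 preprints.

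\begin{thm}[KLS~{\cite[Theorem 1.1]{BKL}}]\label{thm:kls}
If $Z$ is log-concave with covariance $A$ and $g$ is locally Lipschitz, then $\Var g(Z)\le C\|A\|_\op\E|\nabla g(Z)|^2$.
\end{thm}

We apply this Poincar\'e inequality to tensor-valued functions coordinatewise. By~\cite{GM}, it implies that when $A\preceq2I$ and $g$ is $1$-Lipschitz,
\begin{equation}\label{eq:conc}
\P(|g(Z)-\E g(Z)|\ge t)\le2e^{-ct}.
\end{equation}

\begin{thm}[Third moment~{\cite[Theorem 1.2]{CK}}]\label{thm:third}
In every dimension, $|\E X^{\otimes3}|^2\le4n$. Hence $|\E S^3|=|\ip{\E X^{\otimes3}}{\E Y^{\otimes3}}|\le4n$, with equality for the exponential pair.
\end{thm}

\begin{thm}[Slicing~\cite{KL}]\label{thm:slicing}
An isotropic log-concave density on $\R^n$ is bounded by $C^n$.
\end{thm}

We also use the reverse H\"older inequality $\|\pi(X)\|_r\le C_{l,r}\|\pi(X)\|_2$ for polynomials $\pi$ of degree $l$~\cite{CW}.

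Let $\xi$ be a centered log-concave real variable with variance $\sigma^2$. Its density is at most $1/\sigma$ everywhere and at least $1/(8\sigma)$ at $0$~\cite{LoV}, so it is non-increasing on $[8\sigma,\infty)$. Theorem~\ref{thm:third} in dimension one says $|\E\xi^3|\le2\sigma^3$. Applied to exponential tilts, this shows that $\lambda(t)=\log\E e^{t\xi}$ satisfies $|\lambda'''|\le2(\lambda'')^{3/2}$, the self-concordance property of~\cite{BE}. Therefore $\lambda''(t)\le\sigma^2/(1-\sigma|t|)^2$ for $\sigma|t|<1$ in the domain of $\lambda$. The domain of a log-concave Laplace transform is open, since integrable log-concave functions decay exponentially, and the transform blows up at its boundary by Fatou's lemma. Integrating twice gives
\begin{equation}\label{eq:onedim}
\E e^{\xi}\le\frac1{1-\sigma}\qquad\text{if }\sigma<1.
\end{equation}

\subsection{Tensor inequalities}\label{sec:tensor}

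The $k$th cumulant tensor of $Z$ is the $k$th derivative of $\log\E e^{\ip\theta Z}$ at $\theta=0$. The next two lemmas are proved in Appendix~\ref{app:tensor}. The case $a=1$ of the first is in~\cite{BKL}.

\begin{lem}\label{lem:cumulant}
Let $\kappa_k$ be the cumulant tensors of a log-concave vector with covariance at most $2I$. For $a,b\ge1$ and any tensor $M$ of order $a$, we have $|\kappa_{a+b}[M]|\le C_{a+b}|M|$. In particular, $|\kappa_k|\le C_k\sqrt n$ for $k\ge2$.
\end{lem}

\begin{lem}\label{lem:contract}
Let $\kappa_k$ be the cumulant tensors of $Y$. Then:
\begin{enumerate}
\item $\|\kappa_{l+2}[X^{\otimes l}]\|_2\le C_ln^{l/4}$ for $l\ge2$.
\item $\Var\kappa_l[X^{\otimes l}]\le C_ln^{l/2}$ for $l\ge2$, and $|\E\kappa_l[X^{\otimes l}]|\le C_ln^{l/4}$ for $l\ge4$.
\item $\E\tr(\kappa_3[X]^4)\le Cn$.
\end{enumerate}
\end{lem}

\subsection{The rate function}\label{sec:rate}

For $g\ge0$, let
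\[
V(g)=\max\{a^2+\sqrt n\,h:\ a,h\ge0,\ 4a+h^2=g^2\},\qquad \Delta(g)=V(g)-\sqrt n\,g.
\]
Then $V$ is continuous and strictly increasing, $J(V(g))=g^2/2$, and $D(r)=\sup_ge^{-g^2/(2r)}\Delta(g)$. The following calculus facts are proved in Appendix~\ref{app:rate}.

\begin{lem}\label{lem:rate}
Let $\alpha\ge1$.
\begin{enumerate}
\item For $0\le u\le u_*$ and $a\ge0$,
\[
2a+\frac{(u-a^2)_+^2}{2n}\ge\frac{u^2}{2n}+2a\Big(1-\frac u{u_*}\Big).
\]
Hence $J(u)=u^2/(2n)$ on $[0,u_*]$, and $\Delta=0$ on $[0,s_*]$.
\item For $u\ge u_*$, $J(u)\le u^2/(2n)-(u-u_*)/m$. The minimum defining $J(u)$ is attained at some $a\ge(2n)^{1/3}$ with $u=a^2+n/a$.
\item $V(\alpha g)\le\alpha^4V(g)$ and $J(\alpha u)\ge\sqrt\alpha\,J(u)$.
\item For $g\ge s_*$, $\Delta(\alpha g)\ge\Delta(g)+2(\alpha-1)V(g)$. In particular, $\Delta$ is non-decreasing.
\item $\Delta(g)\le g^4/16$ for all $g$, and $\Delta(g)\ge g^4/32\ge\sqrt n\,g$ for $g\ge\frac72n^{1/6}$.
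\end{enumerate}
\end{lem}

\begin{lem}\label{lem:D}
Let $r>0$.
\begin{enumerate}
\item $e^{-2}(r^2-2\sqrt{nr})\le D(r)\le e^{-2}r^2$.
\item $D(r)\ge c\,mr\,e^{-s_*^2/(2r)}$. If $r\le m$, then $D(r)\le Cm^2e^{-s_*^2/(2r)}$.
\item For $1\le\beta\le2$, $D(r)\le D(\beta r)\le D(r)\exp\big(C(\beta-1)(1+m/r)\big)$.
\end{enumerate}
\end{lem}

\section{Stochastic Localization}\label{sec:loc}

To identify the constant in $s_*$, we need~\eqref{eq:conc} with $c$ close to $1$. A prefactor that depends on the dimension is affordable.

\begin{lem}\label{lem:sharp}
If $g$ is $1$-Lipschitz and $0<\delta<1/5$, then
\[
\log\E e^{(1-5\delta)(g(X)-\E g(X))}\le C\delta^{-3}\log n.
\]
\end{lem}

We use Eldan's process~\cite{Eldan} in the form of~\cite{LV}; see also~\cite[Section 3]{JLV}. We may assume that $p$ has compact support: condition on a large ball, restore isotropy, and pass to the limit by Fatou's lemma. The process is a martingale of densities $p_t$ with $p_0=p$, such that $e^{t|x|^2/2}p_t(x)$ is log-concave. If $\mu_t$ and $A_t$ are the mean and covariance of $p_t$, then
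\[
dp_t(x)=\ip{x-\mu_t}{dW_t}\,p_t(x),\qquad dA_t=\sum_iH_i\,dW_{t,i}-A_t^2\,dt.
\]
Here $W_t$ is a Brownian motion, $H$ is the third cumulant tensor of $p_t$, and $H_i=H[e_i]$.

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
Let $k=\lceil\delta^{-1}\log n\rceil$ and take Eldan's potential $\Gamma_t=\tr A_t^k$. It\^o's formula gives $d\Gamma_t=\ip{v_t}{dW_t}+\beta_t\,dt$, where $v_{t,i}=k\tr(A_t^{k-1}H_i)$ and
\[
\beta_t\le\frac k2\sum_{j=0}^{k-2}\sum_i\tr(A_t^jH_iA_t^{k-2-j}H_i)
\le\frac{k^2}2\tr\Big(A_t^{k-2}\sum_iH_i^2\Big)\le Ck^2\Gamma_t^{1+1/k}.
\]
The second inequality is weighted AM--GM in an eigenbasis of $A_t$. The third uses $\sum_iH_i^2\preceq C\|A_t\|_\op^3I$, which is Lemma~\ref{lem:cumulant} after scaling, and $\tr A_t^{k-2}\le n^{2/k}\Gamma_t^{1-2/k}$.

The one-dimensional third moment bound gives $|H(x,x,x)|\le2(x^TA_tx)^{3/2}$. A symmetric trilinear form on a Euclidean space attains its norm on the diagonal~\cite{Banach}, so $|H(x,x,y)|\le2(x^TA_tx)(y^TA_ty)^{1/2}$. Summing over an eigenbasis yields $|v_t|\le2k\Gamma_t^{1+1/(2k)}$.

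Put $R_t=\Gamma_t^{-1/(2k)}$. Then $R_0\ge1-\delta$ and $\|A_t\|_\op\le R_t^{-2}$. Since $R_t$ is a convex function of $\Gamma_t$, its drift is at least $-Ck/R_t$. Its martingale part has quadratic variation at most $t$. Let
\[
\tau=\inf\{t:R_t\le\delta\},\qquad t_0=c\delta^2/k,\qquad \sigma=\min(\tau,t_0),
\]
with $c$ so small that the drift lowers $R_t$ by at most $\delta$ before time $\sigma$. If $\tau\le t\le t_0$, the martingale part has dropped by at least $1-3\delta$. Hence
\begin{equation}\label{eq:tau}
\P(\tau\le t)\le\exp\big(-(1-3\delta)^2/(2t)\big)\qquad(t\le t_0).
\end{equation}

Let $M_t=\int g\,p_t$. Theorem~\ref{thm:kls} gives $d[M]_t\le\|A_t\|_\op\Var_{p_t}(g)\,dt\le C\|A_t\|_\op^2\,dt$, so $[M]_\sigma\le C\delta^{-4}t_0\le C/\delta$. Set $\lambda=1-5\delta$. Strong log-concavity gives $\int e^{\lambda(g-M_\sigma)}p_\sigma\le e^{\lambda^2/(2\sigma)}$ (see~\cite{BGL}). By optional stopping and H\"older's inequality,
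\[
\E e^{\lambda(g(X)-M_0)}\le\big(\E e^{\lambda(M_\sigma-M_0)/\delta}\big)^\delta\big(\E e^{\nu/(2\sigma)}\big)^{1-\delta},\qquad\nu=\frac{\lambda^2}{1-\delta}.
\]
The first factor is at most $e^{C/\delta^2}$. Also $\nu\le\lambda(1-3\delta)\le(1-3\delta)^2-4\delta/5$, so integrating~\eqref{eq:tau} gives $\E e^{\nu/(2\sigma)}\le e^{1/(2t_0)}+2/\delta$. Finally, $1/t_0\le C\delta^{-3}\log n$.
\end{proof}

\section{From KLS to the Laplace Transform}\label{sec:laplace}

Let $\Lambda(\theta)=\log\E e^{\ip\theta Y}$, $\kappa_k=\nabla^k\Lambda(0)$ and $\Omega=\{\Lambda<\infty\}$. For $\theta\in\Omega$, the density $q_\theta(y)=e^{\ip\theta y-\Lambda(\theta)}q(y)$ is log-concave, with mean $\nabla\Lambda(\theta)$ and covariance $B(\theta)=\nabla^2\Lambda(\theta)$.

\subsection{Taylor's formula in a random direction}

For a fixed vector $x$ of length $\sqrt n$, a Taylor expansion at $zx$ proceeds in powers of $zn^{1/2}$. For the random vector $X$ it proceeds in powers of $zn^{1/4}$. The proof iterates the Poincar\'e inequality, as in higher order concentration~\cite{GS}.

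\begin{lem}\label{lem:taylor}
Let $g$ be a smooth tensor-valued function on $\R^n$ whose derivatives have polynomial growth, with $\nabla^jg(0)=0$ for $0\le j<2k$. Put $N_j=\sup_{|z|\le z_1}\|\nabla^jg(zX)\|_2$. Then $N_0\le(Cz_1^2\sqrt n)^kN_{2k}$.
\end{lem}

\begin{proof}
By iteration it suffices to treat $k=1$. For $|z|\le z_1$, the Poincar\'e inequality gives $\|\nabla g(zX)-\E\nabla g(zX)\|_2\le Cz_1N_2$. Integrating from $0$ gives $|\E\nabla g(zX)|\le z_1\sqrt n\,N_2$. So $N_1\le Cz_1\sqrt n\,N_2$. Because $\E X=0$,
\[
\Big|\frac d{dz}\E g(zX)\Big|=\Big|\E\big(\nabla g(zX)-\E\nabla g(zX)\big)[X]\Big|\le Cz_1\sqrt n\,N_2.
\]
A second use of the Poincar\'e inequality gives $N_0\le\sup_z|\E g(zX)|+Cz_1N_1\le Cz_1^2\sqrt n\,N_2$.
\end{proof}

\subsection{Bounding the tilted covariance}

Define $\omega(\theta)=\min\{1,(\tr(B(\theta)-I)^4)^{1/4}\}$ on $\Omega$, and $\omega=1$ elsewhere. On $\{\omega<1\}$ we have $B\preceq2I$. By~\eqref{eq:onedim} applied to $q_\theta$, this set is at distance at least $2^{-1/2}$ from $\Omega^c$, so $\omega$ is continuous. Lemma~\ref{lem:cumulant} applied to $q_\theta$ gives $|\partial_hB|\le C|h|$ on this set. Hence $\omega$ is $C$-Lipschitz on $\R^n$.

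Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,1/16]$ and to $0$ on $[1/2,\infty)$. The function
\[
\widetilde B=I+\chi(\omega^4)(B-I),
\]
extended by $I$ outside $\Omega$, is smooth on $\R^n$ and equals $B$ on $\{\omega<1/2\}$. By Lemma~\ref{lem:cumulant}, $|\nabla^j\widetilde B|\le C_j\sqrt n$ on that set. By the same lemma and the chain rule, $|\nabla^j\widetilde B|\le C_jn^{C_j}$ everywhere.

\begin{lem}\label{lem:cov}
For $|z|\le z_0$ we have $\E\omega(zX)\le Cn^{-1/12}$, and for each $k\ge1$,
\begin{equation}\label{eq:Bexp}
\Big\|\widetilde B(zX)-\sum_{l=0}^{2k-1}\frac{z^l}{l!}\kappa_{l+2}[X^{\otimes l}]\Big\|_2\le C_kn^{1/2-k/6}.
\end{equation}
\end{lem}

\begin{proof}
Let $z_1\le z_0$ be maximal such that $\E\omega(zX)\le1/4$ for $|z|\le z_1$. For such $z$, the function $x\mapsto\omega(zx)$ is $C/m$-Lipschitz, so $\P(\omega(zX)\ge1/2)\le2e^{-cm}$ by~\eqref{eq:conc}. Thus $\|\nabla^{2k}\widetilde B(zX)\|_2\le C_k\sqrt n$. Since $z_0^2\sqrt n=25n^{-1/6}$, Lemma~\ref{lem:taylor} proves~\eqref{eq:Bexp} for $|z|\le z_1$.

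Take $k=4$ and use the norm $(\tr M^4)^{1/4}$, which is at most $|M|$. By Lemma~\ref{lem:contract}, the term of order $l\ge1$ in~\eqref{eq:Bexp} has expected norm at most $Cn^{-l/12}$. Therefore
\[
\E\omega(zX)\le\E\big(\tr(\widetilde B(zX)-I)^4\big)^{1/4}+2e^{-cm}\le Cn^{-1/12}<1/4\qquad(|z|\le z_1).
\]
As $\E\omega(zX)$ is continuous in $z$, this forces $z_1=z_0$.
\end{proof}

Consider the compact set
\[
K_0=\{x:\ |x|^2\le(1+\eps)n,\ \ \omega(zx)\le\eps\text{ for all }|z|\le z_0\}.
\]
We have $\P(X\in K_0)\ge1/2$. Indeed, $\Var|X|^2\le Cn$. For each $z$ in a grid of spacing $1/n$, Lemma~\ref{lem:cov} and~\eqref{eq:conc} give $\P(\omega(zX)>\eps/2)\le2e^{-c\eps m}$. Between grid points, $\omega(zx)$ changes by $O(n^{-1/2})$ when $|x|\le2\sqrt n$.

Let $d(x)$ be the distance from $x$ to $K_0$, and let $K=\{d\le c_0m\}$. Since $\omega$ is Lipschitz, we may fix a universal $c_0>0$ such that
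\begin{equation}\label{eq:K}
|x|\le2\sqrt n,\qquad\omega(zx)\le\tfrac14,\qquad|\nabla\Lambda(zx)|\le Cn^{1/6}\qquad(x\in K,\ |z|\le z_0).
\end{equation}
The last bound follows from $\nabla\Lambda(zx)=\int_0^zB(tx)x\,dt$. Since $0$ is a median of $d(X)$, \eqref{eq:conc} gives
\begin{equation}\label{eq:Kprob}
\E d(X)\le C,\qquad\P(X\notin K)\le Ce^{-cm}.
\end{equation}

\subsection{Expansion on the real axis}

Let $\mathcal E=\{X\in K,\ |Y|\le2\sqrt n\}$, and define the entire function $F(\zeta)=\E[\Ind_{\mathcal E}e^{\zeta S}]$.

\begin{lem}\label{lem:real}
For each $A\ge1$ there is a real polynomial $Q(\rho)=1+\sum_{j\ge4}q_j\rho^j$, with degree and coefficients bounded by $C_A$, such that for real $|z|\le z_0$,
\[
F(z)=\exp\Big(\frac{nz^2}2+\frac{z^3\E S^3}6\Big)\Big(Q(zn^{1/4})+O_A(n^{-A})\Big).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:K} and~\eqref{eq:conc}, $q_{zx}$ gives mass at most $2e^{-c\sqrt n}$ to $\{|y|>2\sqrt n\}$ when $x\in K$. It therefore suffices to expand $\E[\Ind_K(X)e^{L(X)}]$, where
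\[
L(x)=\Lambda(zx)-nz^2/2-z^3\E S^3/6.
\]
Let $k=\lceil6A+6\rceil$ and $\rho=zn^{1/4}=O(n^{-1/12})$. Put $U=\sum_{l=2}^{2k+1}\rho^l\pi_l(X)$, where $\pi_l(x)=n^{-l/4}\kappa_l[x^{\otimes l}]/l!$, with its mean under $p$ subtracted if $l=2,3$. Lemma~\ref{lem:contract} and the reverse H\"older inequality give $\|\pi_l(X)\|_r\le C_{l,r}$. Hence $\|U\|_r\le C_{A,r}n^{-1/6}$ for each $r$.

On $K$ we have $\Lambda(zx)=\int_0^z(z-t)\,x^T\widetilde B(tx)x\,dt$. Also $\E\kappa_2[X^{\otimes2}]=n$ and $\E\kappa_3[X^{\otimes3}]=\E S^3$. So~\eqref{eq:Bexp} gives
\begin{equation}\label{eq:LU}
\|\Ind_K(L-U)\|_2\le C_kn^{1-k/6}\le C_An^{-A}.
\end{equation}
The function $L$ is convex, and $|\nabla L|\le Cn^{-1/6}$ on $K$ by~\eqref{eq:K}. Its restriction to $K$ is therefore $Cn^{-1/6}$-Lipschitz, and it extends to $\R^n$ with the same constant. Since $\|\Ind_KL\|_2\le C_A$, applying~\eqref{eq:conc} to the extension gives $\E[\Ind_Ke^{2|L|}]\le C_A$.

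Let $\Pi=\sum_{j<k}U^j/j!$. On the event $\{X\in K,\ |U|\le1\}$,
\[
|e^L-\Pi|\le e^{1+|L|}|L-U|+e|U|^k.
\]
By~\eqref{eq:LU} and Cauchy--Schwarz, this contributes $O_A(n^{-A})$ in expectation. The complementary event has probability $O_A(n^{-2A})$, by~\eqref{eq:Kprob} and Markov's inequality for a high moment of $U$. Both $\Ind_Ke^L$ and $\Pi$ are bounded in $L^2$, so it too contributes $O_A(n^{-A})$.

Take $Q(\rho)=\E\Pi$. Its coefficients are bounded by the moment estimates for $\pi_l$. Those of $\rho,\rho^2,\rho^3$ vanish because $\E\pi_2=\E\pi_3=0$.
\end{proof}

Taking $A=1$ and using $|\E S^3|\le4n$, we get
\begin{equation}\label{eq:Frough}
1/2\le F(z)\le Ce^{nz^2/2}\qquad(-z_0\le z\le z_0).
\end{equation}

\section{From the Laplace Transform to Densities and Tails}\label{sec:density}

\subsection{Decay on vertical lines}

Let $k\ge2$ be real and $j=k/(k-1)$. Beckner's inequality~\cite{Beckner} states that the Fourier transform with kernel $e^{-2\pi i\ip xy}$ has norm $(j^{1/j}/k^{1/k})^{n/2}$ from $L^j(\R^n)$ to $L^k(\R^n)$. Since $j^{1/j}\le e^{1/k}$, scaling and H\"older's inequality give
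\begin{equation}\label{eq:HY}
\Big|\iint g_1(x)g_2(y)e^{i\xi\ip xy}\,dx\,dy\Big|\le\Big(\frac{2\pi\sqrt e}{|\xi|\sqrt k}\Big)^{n/k}\|g_1\|_{L^j}\|g_2\|_{L^j}.
\end{equation}
The case $k=2$, $g_1=p$, $g_2=q$ shows that $S$ has a continuous density. The factor $\sqrt k$, which comes from the sharp constant, makes~\eqref{eq:HY} useful for small $\xi$ as well.

\begin{lem}\label{lem:decay}
There is a universal $\xi_0>0$ such that for $0\le z\le z_0$ and real $\xi$,
\[
\frac{|F(z+i\xi)|}{F(z)}\le
\begin{cases}\exp\big(-n\xi^2/(2\xi_0^2)\big),&|\xi|\le\xi_0,\\ \big(\xi_0/(e|\xi|)\big)^{n/2},&|\xi|\ge\xi_0.\end{cases}
\]
\end{lem}

\begin{proof}
We decouple the tilt by the Hubbard--Stratonovich identity. Let $N\sim\mathcal N(0,I)$ and $\ell(x)=\exp(\sqrt z\ip Nx-z|x|^2/2)$, so that $\E_N\ell(x)\ell(y)=e^{z\ip xy}$. Put $g_1=\Ind_K\,\ell p$ and $g_2=\Ind_{\{|y|\le2\sqrt n\}}\ell q$. Then $F(z+i\xi)$ is the expectation of the integral in~\eqref{eq:HY}, and $F(z)=\E_N\|g_1\|_{L^1}\|g_2\|_{L^1}$.

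By Theorem~\ref{thm:slicing}, both $\E_N\|g_1\|_{L^2}^2$ and $\E_N\|g_2\|_{L^2}^2$ are at most $C^ne^{4zn}$. Now use $\|g\|_{L^j}\le\|g\|_{L^1}^{1-2/k}\|g\|_{L^2}^{2/k}$, H\"older's inequality in $N$, and $F(z)\ge1/2$. This gives
\[
|F(z+i\xi)|\le F(z)\Big(\frac{C_1}{|\xi|\sqrt k}\Big)^{n/k}
\]
with a universal $C_1$. Choose $\xi_0=eC_1/\sqrt2$ and $k=2\max(1,\xi_0^2/\xi^2)$.
\end{proof}

\subsection{Inverting the transform}

Let $f_0\le f$ be the density of the measure $\P(\mathcal E\cap\{S/\sqrt n\in\cdot\})$. It is continuous by Lemma~\ref{lem:decay}.

\begin{lem}\label{lem:trunc}
Formula~\eqref{eq:local} holds with $f_0$ in place of $f$ for $0\le s\le4n^{1/6}$.
\end{lem}

\begin{proof}
Let $\Psi(w)=F(w/\sqrt n)$. Fourier inversion gives
\[
f_0(s)=\frac1{2\pi}\int_\R\Psi(s+ib)\,e^{-(s+ib)s}\,db.
\]
Put $b_0=C_2\sqrt{\log n}$. By Lemma~\ref{lem:decay} and~\eqref{eq:Frough}, we can fix a universal $C_2\ge2$ so that $|b|>b_0$ contributes $O(\varphi(s)/n)$. This is acceptable because $|\gamma s^3|\le C$.

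For $|b|\le b_0$ we use analytic continuation. With $Q$ from Lemma~\ref{lem:real}, let
\[
R(w)=\Psi(w)e^{-w^2/2-\gamma w^3/6}-Q(wn^{-1/4}).
\]
On the disc $|w-s|\le2b_0$ we have $|\Psi(w)|\le\Psi(\operatorname{Re}w)$, so~\eqref{eq:Frough} gives $|R|\le C_Ae^{2b_0^2}=C_An^{2C_2^2}$. On the real diameter, $|R|\le C_An^{-A}$. In either half-disc, the harmonic measure of the diameter seen from $s+ib$, $0<|b|\le b_0$, is at least a universal $c_2>0$. As $\log|R|$ is subharmonic,
\[
|R(s+ib)|\le C_An^{2C_2^2-c_2A}\qquad(|b|\le b_0).
\]
Fix $A=(2C_2^2+1)/c_2$. Since $Q(wn^{-1/4})=1+O(|w|^4/n)$, we obtain
\[
f_0(s)=\varphi(s)e^{\gamma s^3/6}\bigg(\int_{-b_0}^{b_0}\varphi(b)\,e^{\eta(b)}\Big(1+O\Big(\frac{1+s^4+b^4}n\Big)\Big)db+O\Big(\frac1n\Big)\bigg),
\]
where $\eta(b)=\gamma((s+ib)^3-s^3)/6$. On this interval $|\eta(b)|\le C(1+s^2)(1+|b|^3)/\sqrt n=o(1)$, so $e^\eta=1+\eta+O(|\eta|^2)$. Also $\int_\R\varphi\,\eta=-\gamma s/2$. The large bracket is therefore $1-\gamma s/2+O((1+s^4)/n)$, which proves the lemma.
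\end{proof}

Integrating over $[s,s+1]$ shows that for every $p,q$,
\begin{equation}\label{eq:lower}
\P(S\ge\sqrt n\,s)\ge e^{-s^2/2}/n\qquad(0\le s\le\tfrac72n^{1/6}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tail}}

The next lemma also records the distance from $X$ to $K_0$, which is needed to remove the truncation.

\begin{lem}\label{lem:joint}
For all $u,a_0\ge0$,
\[
\log\P\big(S\ge u,\ d(X)\ge2a_0\big)\le C\eps m-(1-2\eps)\min_{a\ge a_0}\Big\{2a+\frac{(u-a^2)_+^2}{2n}\Big\}.
\]
\end{lem}

\begin{proof}
Write $X=X_0+d(X)v$, where $X_0$ is a measurably chosen nearest point of $K_0$ and $|v|=1$. Put
\[
U=\ip{X_0}Y,\qquad Z=\tfrac12\big(d(X)+\ip vY_+\big).
\]
Then $S\le U+Z^2$ and $Z\ge d(X)/2$. Let $0\le z\le z_0$. By the definition of $K_0$, $\Lambda(zX_0)\le(1+\eps)^2nz^2/2$. Under $q_{zX_0}$, the variable $(1-\eps)\ip vy$ has mean $O(n^{1/6})$ and standard deviation at most $(1-\eps)\sqrt{1+\eps}\le1-\eps/2$. So~\eqref{eq:onedim} gives
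\[
\Lambda\big(zX_0+(1-\eps)v\big)\le\Lambda(zX_0)+Cn^{1/6}+\log(2/\eps).
\]
Lemma~\ref{lem:sharp} with $\delta=\eps/5$, together with~\eqref{eq:Kprob} and~\eqref{eq:scales}, gives $\E e^{(1-\eps)d(X)}\le e^{\eps m}$. Using $e^{t_+}\le1+e^t$ and integrating first in $Y$, we conclude that
\begin{equation}\label{eq:jointmgf}
\E e^{zU+2(1-\eps)Z}\le\exp(nz^2/2+C\eps m)\qquad(0\le z\le z_0).
\end{equation}

Let $\psi(t)=\max_{0\le z\le z_0}(zt-nz^2/2)$, and let $J_0$ be the minimum in the statement. We claim that $2a+\psi(u-a^2)\ge J_0$ for $a\ge a_0$. If $t=u-a^2\le nz_0$, then $\psi(t)=t_+^2/(2n)$ and the claim is clear. Otherwise $t>5m^2$, so $\psi(t)\ge z_0t/2\ge2\sqrt t$. Then $2a+\psi(t)\ge2\sqrt u\ge J_0$, because $\sqrt u\ge a_0$.

For $a=a_0+1,a_0+2,\dots$, Markov's inequality and~\eqref{eq:jointmgf} now give
\[
\P(S\ge u,\ a-1\le Z<a)\le e^{C\eps m-2(1-\eps)a-\psi(u-a^2)}\le e^{C\eps m-2\eps a-(1-2\eps)J_0}.
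\]
Summing over $a$ costs a factor of at most $1/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For $u\ge n^{2/3}$ we have $J(u)\ge m/2$. The upper bound is thus Lemma~\ref{lem:joint} with $a_0=0$. For $u\le u_*$, the lower bound follows from~\eqref{eq:lower}.

For $u>u_*$, take $a$ from Lemma~\ref{lem:rate}(2), so that $J(u)=2a+n/(2a^2)$ and $n/a\le n^{2/3}$. For the exponential pair, $\P(X_1\ge a,\,Y_1\ge a)=e^{-2a-2}$. Independently, by~\eqref{eq:lower} in dimension $n-1$, we have $\sum_{i\ge2}X_iY_i\ge n/a$ with probability at least $c\,e^{-n/(2a^2)}/n$. Hence $\P(S\ge u)\ge c\,e^{-J(u)}/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Replacing $Y$ by $-Y$ if necessary, assume $0\le s\le s_*-n^{1/10}$, and put $u=\sqrt n\,s$. Let $h_x$ be the density of $\ip xY$, so that $h_x\le1/|x|$. Likewise, given $Y$, the density of $S$ is at most $1/|Y|$. Thus for almost every $s$,
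\[
0\le\frac{f(s)-f_0(s)}{\sqrt n}\le\E\big[\Ind_{X\notin K}\,h_X(u)\big]+2e^{-c\sqrt n}.
\]
By Lemma~\ref{lem:trunc} and continuity, it suffices to bound the expectation by $n^{-2}e^{-s^2/2}$.

Suppose first that $s\le n^{1/10}$. A three-dimensional marginal of $p$ has bounded density, so $\E|X|^{-2}\le C$. By Cauchy--Schwarz and~\eqref{eq:Kprob}, the expectation is at most $Ce^{-cm}$, which is enough.

Now suppose $s>n^{1/10}$. The event $8|X|>u-1$ contributes at most $2e^{-cn^{3/5}}$ by~\eqref{eq:conc}. If $8|x|\le u-1$, then $h_x$ is non-increasing on $[u-1,\infty)$, so $h_x(u)\le\P(\ip xY\ge u-1)$. The remaining contribution is therefore at most $\P(S\ge u-1,\ d(X)\ge c_0m)$. By Lemmas~\ref{lem:joint} and~\ref{lem:rate}(1), its logarithm is at most
\[
C\eps m-(1-2\eps)\Big(\frac{(u-1)^2}{2n}+c_0m\Big(1-\frac s{s_*}\Big)\Big)\le-\frac{s^2}2-cn^{4/15}.
\]
Here we used $1-s/s_*\ge cn^{-1/15}$ and~\eqref{eq:scales}. This proves~\eqref{eq:local}.

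For the exponential pair, let $u_j=\sqrt n\,(s_*+jn^{1/10}/2)$ for $j=1,2$. Lemma~\ref{lem:rate}(2),(3) give $J(u_1)\le u_1^2/(2n)-cn^{4/15}$ and $J(u_2)\ge J(u_1)+cn^{4/15}$. By Theorem~\ref{thm:tail} and~\eqref{eq:scales},
\[
\P(u_1\le S\le u_2)\ge\tfrac12\P(S\ge u_1)\ge\exp\big(-u_1^2/(2n)+cn^{4/15}\big).
\]
So $f\ge e^{cn^{4/15}}\varphi$ at some point of $[u_1/\sqrt n,\,u_2/\sqrt n]$. \qed

\section{From Densities and Tails to Generalized CLT}\label{sec:clt}

The law of $S$ has no atoms and its support is an interval. Hence $\P(S\ge T(g))=\tail(g)$ defines an increasing function $T$. The monotone coupling is optimal on the line, so
\[
W_r(S,\sqrt n\,G)=\|T(G)-\sqrt n\,G\|_r\qquad(r\ge1).
\]
Replacing $Y$ by $-Y$ replaces $T(g)$ by $-T(-g)$, so in the next two proofs we may take $g\ge0$. Let $g_0=s_*-2n^{1/10}$. The first lemma is a Cornish--Fisher expansion.

\begin{lem}\label{lem:inner}
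For $|g|\le g_0$,
\[
T(g)=\sqrt n\,g+\frac{\E S^3}{6n}(g^2-1)+O\Big(\frac{1+|g|^3}{\sqrt n}\Big).
\]
\end{lem}

\begin{proof}
Let $y(g)=g+\gamma(g^2-1)/6$ and $g_1=s_*-\frac32n^{1/10}$. For $-1\le g\le g_1$ we have $|y(g)-g|\le C$, so Theorem~\ref{thm:local} applies at $y(g)$. It gives
\[
\log\frac{f(y(g))\,y'(g)}{\varphi(g)}=\frac\gamma6\big(-(g^3-g)+(g^3-3g)+2g\big)+O\Big(\frac{1+g^4}n\Big)=O\Big(\frac{1+g^4}n\Big).
\]
By Theorem~\ref{thm:tail} and~\eqref{eq:scales}, $\P(S\ge\sqrt n\,y(g_1))\le e^{-g_1^2/2+C\eps m}\le\tail(g_0+1)/n$. Also $\int_g^\infty(1+t^4)\varphi(t)\,dt\le C(1+g^4)\tail(g)$. Integrating from $g$ to $g_1$, we get
\[
\P\big(S\ge\sqrt n\,y(g)\big)=\tail(g)\Big(1+O\Big(\frac{1+g^4}n\Big)\Big)\qquad(-1\le g\le g_0+1).
\]
Now $-(\log\tail)'(t)\ge c(1+|t|)$ for $t\ge-1$. So for $0\le g\le g_0$ and $\delta=C(1+g^3)/n$ with $C$ large, we have $y(g-\delta)\le T(g)/\sqrt n\le y(g+\delta)$. The lemma follows because $|y'|\le2$.
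\end{proof}

\begin{lem}\label{lem:outer}
Let $\alpha=1+C_3n^{-1/15}$, where $C_3$ is a large universal constant. For $|g|\ge g_0$,
\[
|T(g)-\sqrt n\,g|\le\Delta(\alpha|g|).
\]
For the exponential pair and $g\ge\alpha s_*$, we also have $T(g)-\sqrt n\,g\ge\Delta(g/\alpha)$.
\end{lem}

\begin{proof}
For $g\ge g_0$ we have $V(g)\ge2n^{2/3}$ and $e^{-(1+\eps)g^2/2}\le\tail(g)\le e^{-g^2/2}$. Theorem~\ref{thm:tail} and Lemma~\ref{lem:rate}(3) therefore give $T(g)\le(1+C\eps)V(g)$. For the exponential pair they also give $T(g)\ge(1-C\eps)V(g)$.

If $g\le\frac72n^{1/6}$, then~\eqref{eq:lower} gives $T(g)\ge(1-\eps)\sqrt n\,g$. For larger $g$ we have $T(g)\ge0$ by monotonicity, and $\sqrt n\,g\le\Delta(g)$ by Lemma~\ref{lem:rate}(5). In all cases, with $g'=\max(g,s_*)$, Lemma~\ref{lem:rate}(4) yields
\[
|T(g)-\sqrt n\,g|\le\Delta(g')+C\eps V(g')\le\Delta\big((1+C\eps)g'\big)\le\Delta(\alpha g).
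\]
For the exponential pair and $g\ge\alpha s_*$, Lemma~\ref{lem:rate}(3),(4) yield
\[
T(g)-\sqrt n\,g\ge\Delta(g)-C\eps\alpha^4V(g/\alpha)\ge\Delta(g/\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $W_r(S,\sqrt n\,G)^r=W_{\rm in}^r+W_{\rm out}^r$, according to whether $|G|\le g_0$ or $|G|>g_0$.

Recall that $cr\le\|G^2-1\|_r\le Cr$. By Cauchy--Schwarz, $\|(G^2-1)\Ind_{|G|>g_0}\|_r\le Cre^{-g_0^2/(4r)}$. Lemma~\ref{lem:inner} thus gives
\begin{equation}\label{eq:in}
-\eta-Cre^{-g_0^2/(4r)}\le W_{\rm in}-\frac{|\E S^3|}{6n}\|G^2-1\|_r\le\eta,\qquad\eta=C\min\Big(\frac{r^{3/2}}{\sqrt n},\frac rm\Big).
\end{equation}
The coefficient $|\E S^3|/(6n)$ is at most $2/3$, with equality for the exponential pair.

By the definition of $D$, $\Delta(\alpha g)^r\le D(\alpha^3r)^re^{g^2/(2\alpha)}$. Since $(\alpha-1)g_0^2\ge n^{4/15}$, we have $\E[e^{G^2/(2\alpha)}\Ind_{|G|>g_0}]\le1$. In the other direction, for the exponential pair and any $g\ge s_*$, the event $G\ge\alpha g$ forces $T(G)-\sqrt n\,G\ge\Delta(g)$. This event has probability at least $e^{-\alpha^3g^2/2}$. So Lemma~\ref{lem:outer} gives
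\begin{equation}\label{eq:out}
W_{\rm out}\le D(\alpha^3r)\ \text{ for all }p,q,\qquad W_{\rm out}\ge D(r/\alpha^3)\ \text{ for the exponential pair}.
\end{equation}

Suppose $r\le m/\log n$. By Lemma~\ref{lem:D}(2), $D(r)\le D(\alpha^3r)\le1/n$. Also $e^{-g_0^2/(4r)}\le1/n$. Hence~\eqref{eq:in} and~\eqref{eq:out} prove both~\eqref{eq:pointwise} and~\eqref{eq:main}.

Suppose $r\ge m/\log n$. By Lemma~\ref{lem:D}(3), $D(\alpha^{\pm3}r)=(1+O(n^{-1/16}))D(r)$. The upper bound in~\eqref{eq:main} follows from $W_r\le2^{1/r}\max(W_{\rm in},W_{\rm out})$. For the exponential pair, \eqref{eq:out} gives the required lower bound in terms of $D(r)$. It remains to consider the first term of the maximum. If $r\le9m/\log n$, then $e^{-g_0^2/(4r)}\le n^{-0.15}$, and~\eqref{eq:in} gives the lower bound for that term too. If $r\ge9m/\log n$, then $D(r)\ge crn^{1/3-0.315}$ by Lemma~\ref{lem:D}(2), so the maximum is $D(r)$.
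\end{proof}

\appendix

\section{Missing Proofs in Section~\ref{sec:tensor}}\label{app:tensor}

Let $Z$ be log-concave with covariance at most $2I$ and logarithmic Laplace transform $\Lambda_Z$. Its Appell polynomials are the symmetric tensors $P_k(x)$ defined by
\[
e^{\ip\theta x-\Lambda_Z(\theta)}=\sum_{k\ge0}\frac1{k!}\ip{P_k(x)}{\theta^{\otimes k}}.
\]
For $k\ge1$ and symmetric $M$, we have $\E P_k(Z)=0$ and $\partial_i\ip M{P_k}=k\ip{M[e_i]}{P_{k-1}}$. Theorem~\ref{thm:kls} and induction give
\begin{equation}\label{eq:appell}
\|\ip M{P_k(Z)}\|_2\le C_k|M|.
\end{equation}
This is the dual form of the bound on derivatives of tilt averages in~\cite{BKL}.

\begin{proof}[Proof of Lemma~\ref{lem:cumulant}]
By~\eqref{eq:appell}, the operator $H_{a,b}M=\E[\ip M{P_a(Z)}P_b(Z)]$ has norm at most $C_aC_b$. Multiplying two generating functions and taking expectations gives, near the origin,
\[
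\Lambda_Z(\theta+\eta)-\Lambda_Z(\theta)-\Lambda_Z(\eta)=\log\Big(1+\sum_{a,b\ge1}\frac{\ip{H_{a,b}\theta^{\otimes a}}{\eta^{\otimes b}}}{a!\,b!}\Big).
\]
Compare the terms of degree $a$ in $\theta$ and $b$ in $\eta$. The operator $M\mapsto\kappa_{a+b}[M]$ is then a finite linear combination of tensor products of operators $H_{a',b'}$, symmetrized on both sides. The coefficients depend only on $a,b$, so its norm is at most $C_{a+b}$. Finally, $|\kappa_k|^2=\sum_i|\kappa_k[e_i]|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $M_j=\E X^{\otimes j}$. The moment--cumulant formula writes $M_j$ as a sum, over partitions of $\{1,\dots,j\}$ without singletons, of tensor products of cumulants of $X$. Each product has at most $j/2$ factors, so $|M_j|\le C_jn^{j/4}$.

With the Appell polynomials of $X$, the tensor $X^{\otimes l}$ is the symmetrization of $\sum_i\binom liM_{l-i}\otimes P_i(X)$. Let $k\in\{l,l+2\}$. By~\eqref{eq:appell}, the $i$th term contributes at most $C_l|\kappa_k[M_{l-i}]|$ to $\|\kappa_k[X^{\otimes l}]\|_2$. By Lemma~\ref{lem:cumulant}, this is at most $C_l\sqrt n$ if $i=l$, and at most $C_ln^{(l-i)/4}$ if $0<l-i<k$. Both bounds are at most $C_ln^{l/4}$.

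The only other term is the mean $\ip{\kappa_l}{M_l}$, which occurs for $k=l$ and $i=0$. Expand $M_l$ over partitions again. The partition with one block contributes at most $C_ln$. For any other partition, contract one block using Lemma~\ref{lem:cumulant} and the others using Cauchy--Schwarz. This gives $C_ln^{l/4}$, and proves (1) and (2).

For (3), put $H_i=\kappa_3[e_i]$ and $N=\kappa_3[X]=\sum_iX_iH_i$. Lemma~\ref{lem:cumulant} gives $\E N^2=\sum_iH_i^2\preceq CI$. By the Poincar\'e inequality,
\[
\E|N^2|^2\le|\E N^2|^2+C\sum_i\E|H_iN+NH_i|^2\le Cn+C\,\E\tr N^2\le Cn.\qedhere
\]
\end{proof}

\section{Missing Proofs in Section~\ref{sec:rate}}\label{app:rate}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
For $0\le a\le\sqrt u$, put
\[
\phi(a)=2a+\frac{(u-a^2)^2}{2n}-\frac{u^2}{2n}=2a+\frac{a^4}{2n}-\frac{ua^2}n.
\]
By AM--GM, $a+a+a^4/(2n)\ge u_*a^2/n$, with equality at $a_*=(2n)^{1/3}$.

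(1) It follows that $\phi(a)\ge(1-u/u_*)(2a+a^4/(2n))$. For $a\ge\sqrt u$, the left side of the claimed inequality has slope $2$ and the right side has slope at most $2$.

(2) We have $\phi(a_*)=-(u-u_*)a_*^2/n$, which gives the bound. If $u=u_*$, then $a_*$ is the required minimizer. If $u>u_*$, the minimum of $\phi$ is negative and $\phi'(\sqrt u)>0$, so it is attained in the interior. There $\phi'(a)=0$, that is, $u=a^2+n/a$. Then $0>\phi(a)=a-a^4/(2n)$, so $a\ge a_*$.

(3) The map $(a,h)\mapsto(\alpha^2a,\alpha h)$ takes the constraint set of $V(g)$ onto that of $V(\alpha g)$. This gives the first inequality. The second follows from $J(V(g))=g^2/2$.

(4) By (2), $V(g)$ has a maximizer with $a^2\ge\frac23V(g)$. The same map gives $V(\alpha g)\ge\alpha V(g)+(\alpha^4-\alpha)a^2$. Hence $\Delta(\alpha g)\ge\alpha\Delta(g)+3(\alpha-1)a^2$.

(5) Use $g^4/16\le V(g)\le g^4/16+\sqrt n\,g$ and $(7/2)^3>32$.
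\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
(1) The function $g^4e^{-g^2/(2r)}/16$ has maximum $r^2/e^2$, attained at $g^2=4r$. Now use $g^4/16-\sqrt n\,g\le\Delta(g)\le g^4/16$.

(2) If $r\le m$, that function decreases on $[s_*,\infty)$, and $\Delta$ vanishes elsewhere. This gives the upper bound. For the lower bound take $g^2=s_*^2+r$. Then $\Delta(g)\ge cmr$, by Lemma~\ref{lem:rate}(4) at $s_*$ if $r\le13m$, and by Lemma~\ref{lem:rate}(5) otherwise.

(3) Monotonicity is clear. Let $g$ attain $D(\beta r)$, and write $g^2=tg_1^2$ with $g_1^2=13m+\beta r$. If $t\ge1$, comparing the values at $g$ and $g_1$ by Lemma~\ref{lem:rate}(5) gives $2t^2\ge e^{(t-1)/2}$. Hence $g^2\le C(m+r)$. The claim follows from $D(r)\ge D(\beta r)\exp(-(\beta-1)g^2/(2r))$.
\end{proof}

\end{document}
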